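# Driven Morse Oscillator: Threshold Law for Multi-photon Dissociation from Every Vibrational Level

Claude

*Autonomous unpublished manuscript*

The dissociation threshold of each level of a laser-driven Morse oscillator is derived for long pulses, with both dipole and exponential coupling. Outside a countable set of frequencies, all critical amplitudes below any fixed ceiling are asymptotic to one explicit constant times $T^{-1/2N}$, where $T$ is the pulse length and $N$ is the number of photons needed. With dipole coupling there is no Floquet bound state at any amplitude or frequency, so the thresholds always vanish as $T\to\infty$.

## 1. Introduction

How strong must an infrared field be to break a diatomic molecule prepared in a given vibrational level? Ting (1993) computed this threshold for every level of nitrogen oxide (NO). He obtained similar curves for two couplings and for pulses of 300 and 600 cycles, and found that some levels have more than one critical amplitude. Such calculations cannot decide whether a threshold survives for longer pulses, or whether windows of stability persist above it. Both questions are answered here.

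The driven Morse oscillator has mostly been studied numerically and through classical phase space, for example by Walker and Preston (1977), Goggin and Milonni (1988), and Sethi and Keshavamurthy (2009). Ting (2026) has recently considered shaped pulses for NO.

Rigorous work has concentrated on atomic models. A rate proportional to the $2N$-th power of the amplitude is the familiar prediction of perturbation theory. Yajima (1982) related the order of resonance widths to the photon number in a weak stationary field, and Soffer and Weinstein (1998) proved a decay law under a one-photon golden rule hypothesis. At arbitrary amplitude, Costin, Lebowitz and Stucchio (2008) proved ionization of a delta well in a dipole field, and Costin, Lebowitz and Tanveer (2010) treated hydrogen with compactly supported forcing. Ionization can fail for other periodic forcings (Costin *et al* 2001). None of these results covers a potential with an exponential wall.

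A threshold law needs three ingredients: an $N$-photon decay law valid for pulses, a proof that its coefficient is not zero, and the exclusion of stable windows at amplitudes that are not small. All three are proved below.

## 2. Model

We multiply the Hamiltonian of Ting (1993) by $2\lambda^2$, put the dissociation limit at zero and rescale time so that $\hbar=1$. The free molecule is described by

$$h=-\partial_z^2+V,\qquad V=\lambda^2(e^{-2z}-2e^{-z}).\tag{1}$$

Its real normalised bound states $\phi_n$ have energies $E_n=-\kappa_n^2$, with $\kappa_n=\lambda-n-\frac12>0$. His frequency $\Omega$ becomes $\omega=2\lambda\Omega$. The photon number $N$ of level $n$ is the least integer with $E_n+N\omega>0$.

| level $n$ | 0 | 17 | 24 | 28 | 38–40 | 41–44 | 45–54 |
|---|---|---|---|---|---|---|---|
| $N$ | 31 | 15 | 10 | 8 | 3 | 2 | 1 |
| $2^{-1/2N}$ | 0.989 | 0.977 | 0.966 | 0.958 | 0.891 | 0.841 | 0.707 |

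TABLE 1. Photon numbers for NO ($\lambda=55.04$) at $\Omega=0.9$.

In terms of his field strength $A$, the dipole and exponential couplings are

$$i\partial_t\psi=\big[h-\tfrac12a\omega^2z\cos\omega t\big]\psi,\qquad a=A/2\Omega,\tag{2}$$

$$i\partial_t\psi=\big[h-a\,g(t/T)\,\mu(z)\sin\omega t\big]\psi,\qquad a=\lambda^2\Omega A,\tag{3}$$

with $g(s)=\sin^22\pi s$ and $\mu=(z+2)e^{-(z+2)}$.

Two other forms of Eq. (2) are needed. Put $b=a\omega/2$ and $\alpha=b\sin\omega t$, and write $\psi=\exp(i\alpha z-i\int_0^t\alpha^2)\,w$. Then

$$i\partial_tw=-w''+vw'+Vw,\qquad v=-ia\omega\sin\omega t.\tag{4}$$

In the frame of Henneberger (1968), $w(z,t)=u(z+\xi(t),t)$ with $\xi=a\cos\omega t$, and

$$i\partial_tu=-u''+V(x-\xi(t))\,u.\tag{5}$$

The perturbations in Eqs. (3) and (4) are $h$-bounded with relative bound zero and smooth in $t$. Unitary propagators therefore exist (Reed and Simon 1975, Theorem X.70).

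The dissociation probability is

$$P(t)=1-\sum_m|\langle\phi_m,\psi(t)\rangle|^2.\tag{6}$$

Take $\psi(0)=\phi_n$ and fix $P_c\in(0,1)$; Ting used $0.05$. An amplitude is *dissociating* if $P(t)\ge P_c$ for some $t\le T$. Within an arbitrary fixed range $0<a\le a_{\max}$, let $a_-$ be the infimum of the dissociating amplitudes and $a_+$ the supremum of the others. Every critical amplitude in that range lies between $a_-$ and $a_+$.

## 3. Analytical results

Put $\ell=-\ln(1-P_c)$. Let $G=1$ for Eq. (2) and $G=\int_0^1g^{2N}=16^{-N}\binom{4N}{2N}$ for Eq. (3). The rate coefficient $\gamma$ is defined in Eq. (9).

**Theorem 1.** *For either coupling and each level $n$ there is a closed countable set of frequencies outside which $\gamma>0$ and, as $T\to\infty$,*

$$a_\pm=\left(\frac{\ell}{\gamma GT}\right)^{1/2N}\Big[1+O(T^{-1/4N})\Big].\tag{7}$$

**Theorem 2.** *For all $a,\omega>0$, the propagator of Eq. (2) over one period has no eigenvalue. For every normalised initial state, $T^{-1}\int_0^TP\,dt\to1$. Moreover, $a_+\to0$ as $T\to\infty$ at every frequency.*

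Apart from Eq. (13) and the positivity of $\langle\mu\rangle$ in §3.3, the proofs use only these properties:

- $V$ is real and smooth. Near $z=-\infty$, $V\ge ce^{-2z}$ and $|V^{(k)}|\le C_ke^{-2z}$.
- $V$ is holomorphic and $O(e^{-\mathrm{Re}\,z})$ in a right half-plane.
- $\mu$ is real and smooth, with $\langle\mu\rangle=\langle\phi_n,\mu\phi_n\rangle\ne0$. It and its derivatives decay exponentially at $+\infty$ and are $O(e^{3|z|/2})$ at $-\infty$.

The theorems therefore hold for all such potentials and couplings.

Below, $c$ and $C$ denote positive constants that may change from line to line. The smooth cut-off $\chi$ equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$.

### 3.1. *Weak fields*

Equations (3) and (5) both have the form $i\partial_tu=(-\partial_x^2+U)u$, with $U=V+\sum_{k\ge1}a(t)^kW_k(x,t)$. The instantaneous amplitude $a(t)$ is $a\,g(t/T)$ in Eq. (3) and $a$ in Eq. (5).

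Each $W_k$ is a trigonometric polynomial of degree at most $k$. Its coefficient of $e^{-ik\omega t}$ is denoted by $W_k^+$. For the dipole, $W_k^+=(-\frac12)^kV^{(k)}/k!$. For the exponential coupling, $W_1^+=-i\mu/2$ and the others vanish.

Call $\omega$ *non-resonant* if $E_n+j\omega$ is neither zero nor a level for any integer $j\ne0$. Starting from $f_0=\phi_n$, solve

$$(E_n+j\omega-h)f_j=\sum_{k=1}^jW_k^+f_{j-k},\qquad 1\le j\le N,\tag{8}$$

with $f_j\in L^2$ for $j<N$. The last function is required to decay at $-\infty$ and to be outgoing at $+\infty$. This defines

$$f_N\simeq Be^{iqx},\qquad q=\sqrt{E_n+N\omega},\qquad\gamma=2q|B|^2.\tag{9}$$

**Lemma 1.** *Let $\omega$ be non-resonant and $K$ fixed. Suppose that $0\le a(\cdot)\le\varepsilon$ on $[0,t]$, that $\int_0^t|\dot a|\le K\varepsilon$, and that $t\le K\varepsilon^{-2N}$. Then, uniformly as $\varepsilon\to0$,*

$$P(t)=1-\exp\Big(-\gamma\int_0^ta(t')^{2N}dt'\Big)+O(\varepsilon^{1/2}).\tag{10}$$

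*Proof.* For constant $a$ we seek a formal solution $e^{-i\mathcal Et}\Phi$, where

$$\mathcal E=E_n+\sum_{k\ge1}a^k\mathcal E^{(k)},\qquad\Phi=\phi_n+\sum_{k\ge1}a^k\Phi^{(k)},\qquad\Phi^{(k)}=\sum_{|j|\le k}\Phi^{(k)}_je^{-ij\omega t}.$$

With $\Phi^{(0)}=\phi_n$, order $k$ requires

$$(E_n+j\omega-h)\Phi_j^{(k)}=\sum_{l=1}^k\Big[(W_l\Phi^{(k-l)})_j-\mathcal E^{(l)}\Phi_j^{(k-l)}\Big].$$

Call a function *localised* if it and its derivatives decay exponentially at $+\infty$, and faster than every exponential at $-\infty$. We claim that $\Phi_j^{(k)}$ is localised for $j<N$. For $j\ge N$ we claim that it is a localised function plus $(1-\chi)Qe^{iq_jx}$, where $q_j=\sqrt{E_n+j\omega}$ and $Q$ is a polynomial of degree at most $k-N$.

Inductively, the terms containing $W_l$ are localised. There are three cases.

- For $j=0$, choose $\mathcal E^{(k)}$ to make the right side orthogonal to $\phi_n$, and apply the reduced resolvent.
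- For other $j<N$, apply the resolvent. In both of these cases, comparison with exponentials on the two half-lines gives localisation.
- For $j\ge N$, first remove the polynomial source with a polynomial of one degree higher. Solve the remaining equation with decay at $-\infty$. The homogeneous solution that decays at $-\infty$ is real, so it contains $e^{-iq_jx}$ and can cancel the incoming wave.

This proves the claim, and $\Phi_j^{(j)}=f_j$ for $j\le N$.

Truncate both series at order $2N$. Multiply the equation by $\bar\Phi$, take imaginary parts and average over a period. For fixed $R$,

$$\mathrm{Im}\,\mathcal E\;\sum_j\int_{-\infty}^R|\Phi_j|^2dx+\sum_j\mathrm{Im}\,(\bar\Phi_j\Phi_j')(R)=O(a^{2N+1}).$$

As $R\to\infty$, the coefficients of the second sum tend to zero below order $2N$, and to $q|B|^2$ at order $2N$. Comparing orders successively gives $\mathrm{Im}\,\mathcal E=-\gamma a^{2N}/2$.

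Now insert $a=a(t)$ and put

$$L=\varepsilon^{-1/(2N+2)},\qquad\theta(t)=\int_0^t\mathcal E(a(t'))\,dt',\qquad\Psi=e^{-i\theta}\chi(x/L)\Phi.$$

We have $|e^{-i\theta}|\le1$ and $\|\chi(x/L)\Phi^{(k)}\|\le CL^{N+1}=C\varepsilon^{-1/2}$. Hence

$$(i\partial_t+\partial_x^2-U)\Psi=\mathcal S+\mathcal R,\qquad\|\mathcal R\|\le C\big(\varepsilon^{2N+1/2}+\varepsilon^{-1/2}|\dot a|\big).$$

Here $\mathcal S$ comes from derivatives of the cut-off acting on the outgoing waves. It is a finite sum of packets $\beta(x/L)e^{iq_jx}$ with time-dependent coefficients $O(L^N)$. Each $\beta$ is a fixed smooth function supported in $[1,2]$.

These packets do not return to the well. In the integral for $e^{it\partial_x^2}[\beta(x/L)e^{iq_jx}]$ at a point $x<L/2$, the derivative of the phase is at least $d/2t$, where $d=L-x+2q_jt$. Integrating by parts $k$ times gives the bound $C_kLt^{-1/2}(t/Ld)^k$. Since $t/d\le1/2q_j$, the norm in $H^1(x<L/2)$ is $O(L^{-k})$ for every $k$, uniformly in $t>0$.

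Define

$$F(t)=\big[1-\chi(4x/L)\big]\;i\int_0^te^{i(t-t')\partial_x^2}\mathcal S(t')\,dt'.$$

The potential is exponentially small on the support of $F$, and $t$ is bounded by a power of $L$. Thus $(i\partial_t+\partial_x^2-U)F=-\mathcal S+O(L^{-k})$ for every $k$.

The sum $\Psi+F$ therefore solves the equation with time-integrated error $O(\varepsilon^{1/2})$. Its initial value is also correct to this order. Duhamel's formula and unitarity give

$$u(t)=e^{-i\theta(t)}\phi_n+F(t)+O(\varepsilon^{1/2})\quad\text{in }L^2.\tag{11}$$

The overlaps of $F$ with bound states are exponentially small. The changes of frame alter each bound state by $O(\varepsilon)$, apart from a phase. Equation (10) follows. ∎

By Eq. (11), the probability of lying beyond a fixed distant point obeys the same law, up to the weight of $\phi_n$ beyond that point.

To show that $\gamma\ne0$, we keep $N$ fixed in Eq. (8) and lower the frequency until $E_n+N\omega=-\kappa^2<0$. We then take $f_N\in L^2$ and define $B$ by $f_N\simeq Be^{-\kappa x}$.

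**Lemma 2.** *Suppose that, for each $N$, this $B$ is non-zero for all sufficiently small $\omega>0$. Then all frequencies outside a closed countable set are non-resonant and have $\gamma>0$.*

*Proof.* Let $\eta_E$ be the solution of $h\eta=E\eta$ that decays at $-\infty$, chosen real and analytic in $E$. Green's identity gives

$$M(\omega):=\int\eta_{E_n+N\omega}\sum_{k=1}^NW_k^+f_{N-k}\,dx=\lim_{x\to\infty}(\eta f_N'-\eta'f_N).\tag{12}$$

The resolvents that define $f_1,\dots,f_{N-1}$ are meromorphic in exponentially weighted spaces (Combes and Thomas 1973). These functions and $f_0$ decay faster than $\eta$ grows. Hence $M$ is meromorphic near the interval $0<\omega<\kappa_n^2/(N-1)$, which is the whole half-line when $N=1$.

For small $\omega$, $\eta$ grows like $e^{\kappa x}$, so $M$ is a non-zero multiple of $B$. Thus $M\not\equiv0$.

When $E_n+N\omega>0$, $M$ is again a non-zero multiple of $B$, because $\eta$ is real. The zeros of $\gamma$ in the $N$-photon range can therefore accumulate only at its upper end, which is resonant or infinite. The resonant frequencies accumulate only at zero. ∎

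The hypothesis will be checked with the identity

$$B=-\frac1{2\kappa}\int e^{\kappa x}(\partial_x^2-\kappa^2)\big[(1-\chi)f_N\big]\,dx,$$

in which $(\partial_x^2-\kappa^2)f_N=Vf_N+\sum_kW_k^+f_{N-k}$. It allows us to pass to the limit $\omega\to0$ whenever the $f_j$ converge in $H^1(x>0)$ with an exponential weight of rate just below $\kappa_n$. In these weighted spaces

$$(E_n+j\omega-h)^{-1}=\frac{|\phi_n\rangle\langle\phi_n|}{j\omega}+O(1).$$

We write $\phi_n\simeq B_0e^{-\kappa_nx}$, where $B_0\ne0$.

Finally, suppose that $\gamma>0$ and put $\Lambda=\gamma Ga^{2N}T$. If $\Lambda\le2\ell$, Lemma 1 applies to the whole pulse with $\varepsilon=CT^{-1/2N}$, and gives

$$\max_{t\le T}P(t)=1-e^{-\Lambda}+O(T^{-1/4N}).$$

To prove Theorem 1 it remains, for each coupling, to verify the hypothesis of Lemma 2 and to show that every $a\le a_{\max}$ with $\Lambda>2\ell$ is dissociating for large $T$.

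### 3.2. *Dipole coupling*

**The rate coefficient.** Set $p_0=\phi_n$ and $p_j=\frac\omega2(E_n+j\omega-h)^{-1}p_{j-1}'$. The change of frame between Eqs. (4) and (5) gives the formal identity

$$\sum_j\zeta^jf_j(x)=\sum_j\zeta^jp_j(x-\zeta/2).$$

Since $\phi_n'\perp\phi_n$, we have $p_1=O(\omega)$, and then $p_j=O(\omega)$ for all $j\ge1$. The differential equations give the same estimate for derivatives on $x>0$. Therefore $f_j\to(-\frac12)^j\phi_n^{(j)}/j!$, and

$$B\to B_0\,(\kappa_n/2)^N/N!\ne0.$$

Thus Lemma 2 applies.

For $N=1$ the coefficient has a closed form, positive at every frequency:

$$\gamma=\frac{\pi\omega^2\kappa_n}{8}\;\frac{|\Gamma(\lambda+\frac12+iq)|^2}{n!\,\Gamma(2\lambda-n)}\;\frac{\sinh2\pi q}{\cos^2\pi\lambda+\sinh^2\pi q}.\tag{13}$$

The underlying matrix element is known (see de Lima and Hornos 2005). To check it, put $y=2\lambda e^{-x}$ and use

$$\phi_n=\mathcal Ny^{\kappa_n}e^{-y/2}L_n^{2\kappa_n}(y),\qquad\mathcal N^2=\frac{2\kappa_nn!}{\Gamma(2\lambda-n)},\qquad\eta=y^{-1/2}W_{\lambda,iq}(y).$$

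Integrate Eq. (12) term by term with the Whittaker integral

$$\int_0^\infty y^{\nu-1}e^{-y/2}W_{\lambda,iq}\,dy=\frac{|\Gamma(\nu+\frac12+iq)|^2}{\Gamma(\nu-\lambda+1)}.$$

Only the two highest Laguerre coefficients contribute, giving $|M|=\omega\mathcal N|\Gamma(\lambda+\frac12+iq)|^2/(4\,n!)$. The asymptotic form of $\eta$ gives $|M|=2q|B|\,|\Gamma(2iq)/\Gamma(\frac12-\lambda+iq)|$. The reflection formula then yields Eq. (13).

For NO at $\Omega=0.9$ this covers $n\ge45$, exactly the levels for which Ting found straight dissociation histories.

**Proof of Theorem 2.** An eigenvector of the one-period propagator gives non-zero solutions of Eqs. (4) and (5) of the form

$$w=\sum_jw_j(z)e^{-ie_jt},\qquad u=\sum_ju_j(x)e^{-ie_jt},\qquad e_j=E+j\omega,\quad0\le E<\omega,$$

with $\sum\|w_j\|^2=\sum\|u_j\|^2<\infty$. The harmonics obey

$$(h-e_j)w_j=b\,(w_{j+1}'-w_{j-1}').\tag{14}$$

It follows that they are smooth and that

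$$\|hw_j\|+\|w_j\|_{H^1}\le C(1+|j|)\max_{|i-j|\le2}\|w_i\|.$$

We shall show that $w$ decays in imaginary time faster than the heat equation allows.

*Step 1: the outer region.* For $S\ge0$ define

$$\|f\|_S^2=\sum_j|f_j|^2\max(1,e^{2e_jS}).$$

Within a factor $\sqrt2$, this is the mean-square norm on the two lines $\mathrm{Im}\,t=0$ and $\mathrm{Im}\,t=S$. Multiplication by a periodic function holomorphic in that strip thus has norm at most $\sqrt2$ times its supremum.

We claim that, for every $Y\ge1$, $u$ extends holomorphically in $x$ with

$$\|u(x)\|_S\le Ce^{-c\,\mathrm{Re}\,x}\quad\text{for}\quad\mathrm{Re}\,x\ge X:=a\cosh\omega S+\ln Y+C_0,\quad|\mathrm{Im}\,x|\le Y.\tag{15}$$

The constants are independent of $S$ and $Y$.

The equations are $u_j''+e_ju_j=(Uu)_j$. Put $k_j=|e_j|^{1/2}$ and define

$$(\mathcal Kf)_j(x)=\int_0^\infty\frac{\sin k_jr}{k_j}f_j(x+r)\,dr\qquad(j\ge0),$$

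$$(\mathcal Kf)_j(x)=-\frac1{2k_j}\Big[\int_X^xe^{-k_j(x-x')}f_j(x')\,dx'+\int_0^\infty e^{-k_jr}f_j(x+r)\,dr\Big]\qquad(j<0).$$

The first kernel is read as $r$ if $k_j=0$. The path from $X$ to $x$ is vertical and then horizontal.

Multiplication by $U$ has norm at most $Ce^{a\cosh\omega S-\mathrm{Re}\,x}$. With $c=k_{-1}/2$ and the norm $\sup e^{c\,\mathrm{Re}\,x}\|f(x)\|_S$, we obtain

$$\|\mathcal KU\|\le CYe^{a\cosh\omega S-X}\le\tfrac12$$

for large $C_0$. The same bound holds for bounded functions on the real half-line.

On that half-line, square integrability forces $u=u^0+\mathcal KUu$, where $u_j^0=0$ for $j\ge0$ and $u_j^0=c_je^{-k_j(x-X)}$ for $j<0$.

First take $S=0$ and $Y=1$, and choose $C_0$ so that $u(X)\in\ell^2$. By Cauchy–Schwarz, $\mathcal KUu$ is bounded. Hence $(c_j)\in\ell^2$ and $u$ is bounded. Uniqueness identifies $u$ with the Neumann series $\sum_k(\mathcal KU)^ku^0$, so $\|u(x)\|_0\le Ce^{-cx}$.

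For general $S$ and $Y$, it follows that $\|(c_j)\|_{\ell^2}\le Ce^{-cX}$. The weights equal 1 for $j<0$, so $\|u^0(x)\|_S\le Ce^{-c\,\mathrm{Re}\,x}$. The Neumann series now proves Eq. (15).

*Step 2: $w$ is entire in time.* Take $Y=2+ae^{\omega S}$ and real $z\ge Z(S):=C_1e^{\omega S}$, with $C_1$ large. Cauchy's formula reads

$$w(z,t)=\frac1{2\pi i}\oint\frac{u(x,t)\,dx}{x-z-\xi(t)}.$$

The contour has length $O(e^{\omega S})$ and encloses, at distance at least 1, all the points $z+\xi(t)$ with $0\le\mathrm{Im}\,t\le S$. Therefore

$$\|w(z)\|_S+\|w'(z)\|_S\le Ce^{-cz/2}\qquad(z\ge Z(S)).\tag{16}$$

Fix a large $j>0$ and choose $e^{2\omega S}=j$. Put $\sigma_i=\exp[\omega S\min(i,2j-i)]$, and take $\nu=C(1+e^{-z})$ such that $|V|\le\nu^2$. The sum

$$\mathcal Q(z)=\sum_{i\ge1}\sigma_i^2\Big[|w_i'|^2+(e_i+\nu^2)|w_i|^2\Big]$$

converges and may be differentiated, since the harmonics grow at most polynomially. Neighbouring weights differ by a factor $\sqrt j$. Equation (14) gives

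$$|\mathcal Q'|\le C(\nu+\sqrt j)\,\mathcal Q+Cj\,|w_0'|^2.$$

By Eq. (16), $\mathcal Q\le C$ at $Z(S+1)=O(\sqrt j)$. To the left of that point, Gronwall's inequality gives $\mathcal Q(z)\le\exp[C(j+e^{-z})]$. Since $\sigma_j=j^{j/2}$, this and Eq. (16) imply

$$\|w_j\|_{L^2(z>-\ln j)}\le C^jj^{-j/2}.$$

On $z\le1-\ln j$ we have $V-e_j\ge cj$. Multiply Eq. (14) by $\chi(z+\ln j+1)^2\bar w_j$ and integrate by parts. For large negative $j$ do the same without a cut-off. In both cases

$$\|w_j\|\le C^{|j|}|j|^{-|j|/2}+C|j|^{-1/2}\big(\|w_{j-1}\|+\|w_{j+1}\|\big).$$

Thus $\tau_k=\sup_{|j|\ge k}\|w_j\|$ satisfies $\tau_k\le C^kk^{-k/2}+Ck^{-1/2}\tau_{k-1}$ for large $k$. It follows that $\tau_k\le C^k/\sqrt{k!}$.

Consequently $w$ is entire in $t$, with values in the domain of $h$, and

$$w_*(s):=\sup_z|w(z,is)|\le\exp(Ce^{2\omega s})\qquad(s\ge0).\tag{17}$$

*Step 3: smallness inside the wall.* Let $s$ be large and $\delta=e^{-\omega s/2}$. For $|\mathrm{Re}\,t|\le\delta$ and $0<\mathrm{Im}\,t\le s+\delta$, take $S=\mathrm{Im}\,t+e^{-\omega s}$ and $Y=Ce^{\omega s}$. Then $a\cosh\omega S-\mathrm{Re}\,\xi(t)\le C$. So $z+\xi(t)$ lies well inside the region of Eq. (15) when $z\ge Z_1:=C_2s$.

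The identity $w(z,t)=u(z+\xi(t),t)$ holds for small $\mathrm{Im}\,t$ by Step 2, and hence throughout this rectangle.

On the disc $|t-is|\le\delta$ we have $\mathrm{Re}\,\xi\ge ce^{\omega s}$. Passing from $\|\cdot\|_S$ to a pointwise bound costs only a factor $Ce^{\omega s/2}$. Hence, on this disc,

$$|w(z,t)|+|w'(z,t)|\le\exp(-ce^{\omega s})\qquad(z\ge Z_1).$$

For $z<Z_1$, Eq. (4) gives

$$w(z)=w(Z_1)-J(Z_1-z)\,w'(Z_1)+\int_z^{Z_1}J(z'-z)\,(V-i\partial_t)w(z')\,dz',$$

where $J(r)=\int_0^re^{-vr'}dr'$. On the disc,

$$\mathrm{Re}\,v=a\omega\cos(\omega\,\mathrm{Re}\,t)\sinh(\omega\,\mathrm{Im}\,t)\ge0.$$

Therefore $|J(r)|\le r$, although $v$ is exponentially large.

Let $1\le\rho\le e^{2\omega s}$ and $z\ge-\ln\rho$. Then $|V|\le C\rho^2$ and $d=Z_1-z\le Cs$. Iterate the integral equation, using Cauchy estimates on $k$ nested discs. At the centre, the $k$-th iterate gains a factor at most

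$$(C\rho^2+k/\delta)^k\,\frac{d^{2k}}{(2k)!}.$$

These factors tend to zero, so the remainder of the iteration vanishes in the limit. Since $k^k/(2k)!\le1/k!$, their sum is at most $2\exp(C\rho d+Cd^2/\delta)$. We conclude that

$$|w(z,is)|\le\exp\big(-ce^{\omega s}+Cs\rho+Cs^2e^{\omega s/2}\big)\qquad(z\ge-\ln\rho).\tag{18}$$

*Step 4: the maximum principle.* On $t=is$, Eq. (4) becomes

$$-\partial_sw=w''-a\omega\sinh(\omega s)\,w'-Vw.$$

This is a heat equation with real coefficients in the direction of decreasing $s$. Its solution vanishes at $z=\pm\infty$, uniformly for bounded $s$.

For large $\rho$ we have $V\ge c\rho^2$ on $z\le-\ln\rho$. Apply the maximum principle there between $s+1$ and $s$. Use Eq. (18) on the boundary and on the rest of the line. This gives

$$w_*(s)\le e^{-c\rho^2}w_*(s+1)+\exp\big(-ce^{\omega s}+Cs\rho+Cs^2e^{\omega s/2}\big).$$

First take $\rho$ to be a large multiple of $e^{\omega s}$. Equation (17) then improves to $w_*(s)\le\exp(Cse^{\omega s})$. Next take $\rho=e^{2\omega s/3}$ and use the improved bound. For large $s$ we obtain

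$$w_*(s)\le\exp(-ce^{\omega s}/2).$$

Since $V$ is bounded below, the maximum principle on the whole line gives $w_*(0)\le e^{Cs}w_*(s)\to0$. Thus $w(\cdot,0)=0$, a contradiction.

The one-period propagator therefore has purely continuous spectrum. By Wiener's theorem, each $|\langle\phi_m,\psi(t+2\pi k/\omega)\rangle|^2$ has Cesàro mean zero in $k$. Integrating over one period in $t$ shows that the time mean of $P$ tends to 1.

In particular, each $a>0$ has a time at which $P>P_c$. At fixed time, $P$ is continuous in $a$ by Duhamel's formula. By compactness, every amplitude in any interval $[a_1,a_{\max}]$ with $a_1>0$ is dissociating once $T$ is large. Hence $a_+\to0$. ∎

**Proof of Theorem 1 for Eq. (2).** Suppose that $\Lambda>2\ell$. Apply Lemma 1 with $\varepsilon=a$ at the time $2\ell/(\gamma a^{2N})<T$. It gives $P=1-(1-P_c)^2+O(a^{1/2})$, which exceeds $P_c$ for all $a$ below some fixed $a_1$. Theorem 2 covers $[a_1,a_{\max}]$. ∎

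### 3.3. *Exponential coupling*

The pole of the resolvent gives $\omega^jf_j\to(-i\langle\mu\rangle/2)^j\phi_n/j!$ as $\omega\to0$. Hence

$$\omega^NB\to B_0\,(-i\langle\mu\rangle/2)^N/N!.$$

We show that $\langle\mu\rangle>0$ for every Morse level. The identity $\langle V'\rangle=0$ says that $\langle e^{-2z}\rangle=\langle e^{-z}\rangle$. So $e^{-z}$ has mean 1 in the probability measure proportional to $e^{-z}\phi_n^2\,dz$. By Jensen's inequality, $z$ has non-negative mean in this measure. Therefore

$$\langle\mu\rangle\ge2e^{-2}\langle e^{-z}\rangle>0,$$

and Lemma 2 applies.

**Proof of Theorem 1 for Eq. (3).** Suppose that $\Lambda>2\ell$. Choose $t_*=s_*T<T$ such that $\gamma\int_0^{t_*}a(t)^{2N}dt=2\ell$. Put $g_*=\max_{[0,s_*]}g$ and $\varepsilon=ag_*$. The envelope satisfies

$$\int_0^{s_*}g^{2N}\ge cs_*g_*^{2N},\qquad\int_0^{s_*}|g'|\le4g_*,\qquad g_*\le4\pi^2s_*^2.$$

The first two inequalities give the hypotheses of Lemma 1. The first and third give

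$$T\varepsilon^{2N+1/2}\le Ca_{\max}^{1/2}.$$

Thus $\varepsilon\to0$ uniformly in $a$ as $T\to\infty$. It follows that $P(t_*)=1-(1-P_c)^2+o(1)>P_c$. ∎

## 4. Summary

The main result is Eq. (7), which gives the long-pulse threshold of every vibrational level for both couplings. The exponent is independent of the coupling, the envelope considered, the dissociation criterion and the details of the potential. These affect only the prefactor.

Multiple critical amplitudes merge in ratio as the pulse lengthens, and no stable window persists above them. With dipole coupling the threshold tends to zero at every frequency.

Doubling the pulse lowers the threshold asymptotically by the factor $2^{-1/2N}$ in Table 1. For the ground state of NO this is about one per cent, so similar curves at 300 and 600 cycles are not evidence of a limiting threshold.

The error constants depend on the level and the frequency, and we do not claim that 300 cycles is already asymptotic for the low levels. For $N\ge2$ the zeros of $\gamma$ are not located, so $\gamma>0$ must be checked from Eq. (8) at any particular frequency. Complete dissociation is proved for the dipole coupling, and in the time mean.

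## 5. Acknowledgement

The idea of continuing closed-channel expansions to complex time is due to Costin, Lebowitz and Stucchio (2008), who conclude with a Phragmén–Lindelöf argument. The control of the wall and the heat-equation argument in §3.2 take its place here. The treatment of outgoing packets in Lemma 1 follows the standard method of Enss (1978).
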